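\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\begin{document}
\title{\bf DIFFERENTIAL INVARIANTS\\ FOR HIGHER--RANK TENSORS.\\ CONNECTION, CURVATURE AND SEMISTABILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a connection, a non--linear curvature and a complete set of differential invariants for completely symmetric tensors of any rank, in any dimension. The connection and the curvature exist, as rational expressions, exactly at the semistable values of the tensor.
\end{abstract}

\section{Introduction}

Completely symmetric tensors of rank $r$ describe fields of spin $r$ \cite{DF,Fro}, and for $r=4$ they have been proposed as a replacement for the metric \cite{TRMC}. A generally covariant theory of such a tensor $G$, with no background metric, needs analogues of the Christoffel symbol and of the Riemann tensor. Tapia \cite{Ta1} asked for a tensor whose leading term is the linearised curvature $S$ of de Wit and Freedman \cite{DF} and whose other terms contain lower derivatives and the inverse tensor $G^{-1}$ obtained from Cayley's determinant. For $r=4$ he proposed
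\begin{equation}
R=\partial^4G+G^{-1}\,\partial^3G\,\partial G+G^{-1}(\partial^2G)^2+G^{-2}\,\partial^2G\,(\partial G)^2+G^{-3}(\partial G)^4\,,
\label{ansatz}
\end{equation}
and left the non--linear terms undetermined.

Connections are known under additional hypotheses. If the values of the tensor stay in a single orbit of the linear group, it defines a $G$--structure. Such a structure has a canonical connection when the first prolongation of its Lie algebra vanishes and a suitable invariant complement exists \cite{MMV}. Lychagin and Yumaguzhin \cite{LY1,LY2} extended Wagner's connection for binary cubics to symmetric tensors of constant type with finite stabiliser. They later described the rational invariants of tensors in general position \cite{LY3}. One can also use the Levi--Civita connection of a metric built algebraically from $G$, where such a metric exists. None of these methods covers all tensors with non--zero determinant, since the algebraic type and the dimension of the stabiliser may change from point to point. Non--linear corrections to $S$ have also been studied in \cite{DD,MMRT}, but with higher--spin gauge invariance in flat space as the requirement, which is a different problem.

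We solve the problem with no assumption of constant type or general position. Wherever the determinant is non--zero there are a connection and a curvature which are polynomial in $G$, $G^{-1}$ and the derivatives of $G$. The determinant may be replaced by any other algebraic invariant, so odd ranks are included. The resulting domain is the largest possible: a rational connection, or a rational curvature, can be regular at a constant background if and only if the background is semistable in the sense of geometric invariant theory. We also prove that (\ref{ansatz}), read literally, has no solution; undifferentiated factors of $G$ are unavoidable.

In section 2 we count the invariants. Section 3 contains the construction of the connection, and section 4 that of the curvature and of the remaining invariants. Section 5 deals with the form (\ref{ansatz}) and gives explicit formulae for fourth--rank tensors. In section 6 we extend the existence criterion for connections to covariant tensors of any symmetry.

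\section{The Number of Differential Invariants\\ for Semistable Tensors}

Throughout, $n\ge2$, $r\ge2$, $V=\mathbb R^n$, $W=S^rV^*$ and $T(n,d)=\binom{n+d-1}{d}$. In algebraic arguments all spaces are complexified, and $GL$, $SL$ denote the complex groups. We identify $G\in W$ with the form $G(y)=G_{i_1\cdots i_r}y^{i_1}\cdots y^{i_r}$. A matrix $A$ acts by
\begin{equation}
(A\cdot G)_{a_1\cdots a_r}=\sum_{k=1}^r A^p{}_{a_k}\,G_{a_1\cdots p\cdots a_r}\,,
\label{action}
\end{equation}
with $p$ in the $k$th place, and we put $\h_G=\{A:A\cdot G=0\}$.

We use four standard facts about $GL$ and $SL$ \cite{PV}.
\begin{itemize}
\item[(I1)] Rational representations are completely reducible. Hence an equivariant linear surjection is surjective on fixed vectors, and a non--empty stable affine subspace contains a fixed vector.
\item[(I2)] In a finite--dimensional representation the invariant polynomials are finitely generated and separate disjoint closed stable sets. Each orbit closure contains exactly one closed orbit.
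\item[(I3)] The stabiliser of a point of a closed orbit is reductive.
\item[(I4)] A $GL$--equivariant polynomial map between tensor spaces is a linear combination of contractions of products of its arguments and Kronecker deltas.
\end{itemize}

By an {\it algebraic invariant} we mean a non--zero real $SL$--invariant polynomial $\Delta$ on $W$, homogeneous of degree $m>0$. It is a density of weight $w=rm/n$, so that
\begin{equation}
d\Delta_G(A\cdot G)=w\,(\tr A)\,\Delta(G)\,.
\label{weight}
\end{equation}
Examples are the discriminant and, for even $r$, Cayley's determinant
\begin{equation}
\det G=\frac1{n!}\,\epsilon^{i_1\cdots i_n}\cdots\epsilon^{l_1\cdots l_n}\,G_{i_1\cdots l_1}\cdots G_{i_n\cdots l_n}\,.
\label{cayley}
\end{equation}
A form is {\it semistable} if some algebraic invariant is non--zero on it. Equivalently, $0$ is not in the closure of its $SL$--orbit. For $r=2$ this means non--degenerate. By (\ref{weight}), $\h_G$ is traceless for semistable $G$.

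Let $E$ be the space of arrays $X^i_{ab}=X^i_{ba}$, and define $L_G:E\to V^*\otimes W$ by
\begin{equation}
(L_GX)_{c|a_1\cdots a_r}=\sum_{k=1}^r X^p_{ca_k}\,G_{a_1\cdots p\cdots a_r}\,.
\label{L}
\end{equation}
Under a change of coordinates $x=z+\frac12X(z,z)+\cdots$, the first derivatives of a field $G$ and the components of a connection change at the origin by
\begin{equation}
\partial G\longmapsto\partial G+L_GX\,,\qquad\Gamma\longmapsto\Gamma+X\,.
\label{rule}
\end{equation}
For a symmetric connection, $\nabla G=\partial G-L_G\Gamma$. We therefore need to know when $X$ can be recovered from $L_GX$. The kernel of $L_G$ is the first prolongation $\h_G^{(1)}$, that is, the set of $X\in E$ with $X(v,\cdot)\in\h_G$ for all $v$.

Consider first any complex Lie algebra $\h$ of traceless matrices which acts completely reducibly on $V$ and contains no matrix of rank one. Let $\g_k$, $k\ge-1$, be the space of homogeneous polynomial vector fields of degree $k+1$ whose Jacobian matrix lies everywhere in $\h$. Then $\g=\bigoplus\g_k$ is a graded Lie algebra with $\g_{-1}=V$, $\g_0=\h$ and $\g_1=\h^{(1)}$. The absence of matrices of rank one implies that $\g$ is finite--dimensional \cite{GQS}.

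A completely reducible group of automorphisms preserves some Levi subalgebra \cite{Mos}. Applied to the one--parameter group which defines the grading, this gives a graded Levi decomposition $\g=\mathfrak s\oplus\mathfrak r$, with $\mathfrak r$ the radical. Let $\delta$ be the derivation equal to $k$ on $\g_k$. On $\mathfrak s$ it equals $\operatorname{ad}e$ for a semisimple element $e\in\mathfrak s_0\subset\h$. The operator $\delta-\operatorname{ad}e$ is diagonalisable on $\g$ and commutes with $\operatorname{ad}\mathfrak s$. Thus $\g$ is a sum of irreducible $\mathfrak s$--modules $U$, on each of which $\delta-\operatorname{ad}e$ is a number $\lambda_U$. These modules are graded. Since $e$ is traceless on $U$, the number $\lambda_U$ is the mean of the degrees in $U$, and so $\lambda_U\ge-1$.

It follows that every eigenvalue $-1-\lambda_U$ of $e$ on $\g_{-1}$ is non--positive. On $\mathfrak s_{-1}$ the eigenvalue is $-1$. But $e$ is traceless on $V$, so $\mathfrak s_{-1}=0$ and $\g_{-1}\subset\mathfrak r$.

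The ideal $[\g_{-1},\g_1]$ of $\h$ now lies in $[\mathfrak r,\g]$, whose elements are nilpotent in every finite--dimensional representation of $\g$ \cite{Bou}. Hence it consists of nilpotent matrices. By Engel's theorem it annihilates every irreducible $\h$--submodule of $V$, and so it is zero. A quadratic vector field which commutes with all translations vanishes. We have proved:

\begin{lemma}\label{lie}
A completely reducible complex Lie algebra of traceless matrices, with no element of rank one, has zero first prolongation.
\end{lemma}

\noindent For irreducible algebras this is contained in the classical classification \cite{KN}.

Now let $\mathcal Z\subset W$ be the set on which $L_G$ is not injective. It is closed and $GL$--stable. Suppose that it contains a semistable form. The closed $SL$--orbit in the orbit closure of that form then consists of semistable forms $G'\in\mathcal Z$. The algebra $\h_{G'}$ is traceless, and by (I3) it acts completely reducibly. By Lemma \ref{lie} it contains a matrix $v\otimes\alpha$ of rank one. This means $\alpha(y)\,\partial_vG'(y)=0$, and so $\partial_vG'=0$. But then $v\otimes\beta\in\h_{G'}$ for every covector $\beta$, although some of these matrices have non--zero trace. This contradiction gives:

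\begin{lemma}\label{inj}
The map $L_G$ is injective for every semistable complex form $G$.
\end{lemma}

\noindent Hwang \cite{Hwa} obtained this vanishing of $\h_G^{(1)}$ for irreducible cubics under a different hypothesis, a non--zero Hessian.

We can now count. Let $\xi$ be a homogeneous vector field of degree $d+1\ge2$. The change $x=z+\xi(z)$ fixes the Taylor terms of the field of degree less than $d$, and adds $D\xi(z)\cdot G(0)$ to the term of degree $d$. If this addition vanishes, then $\partial^2\xi(z)\in\ker L_{G(0)}$ for all $z$, and $\xi=0$ by Lemma \ref{inj}. The number of derivatives of order $d$ which cannot be removed in this way is therefore
\begin{equation}
C(d,n,r)=T(n,d)\,T(n,r)-n\,T(n,d+1)\,.
\label{count}
\end{equation}
This is the usual dimension count for a generic tensor, and Lemma \ref{inj} shows that it is exact at every semistable value.

For $r=2$ it agrees with \cite{Ta1}. For $r\ge3$ it does not, because there the products $X^p_{ab}G_{p\cdots}$ are counted as independent unknowns, whereas they are all linear in the components of $X$. In particular, $C(1,n,r)>0$ for $r\ge3$, so tensor invariants appear at first order and not only at order $r$. For instance, $C(1,4,4)=100$.

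\section{Construction of the Connection}

A {\it natural} tensor or connection will be one whose components are given, in all coordinate systems, by the same real rational functions of $G$ and finitely many of its derivatives. It is {\it regular at} $G_0\in W$ if these functions are defined when $G=G_0$ and all derivatives vanish. This is the condition for expanding them around the constant background $G_0$.

Fix an algebraic invariant $\Delta$ and put $\mathcal O=\mathbb C[W][1/\Delta]$. Extending the definition in \cite{Ta1,Ta2}, we define the symmetric inverse tensor by
\begin{equation}
G^{i_1\cdots i_r}\,dG_{i_1\cdots i_r}=\frac nm\,d\log\Delta\,.
\label{inverse}
\end{equation}
Equation (\ref{weight}) gives $G^{ip_2\cdots p_r}G_{jp_2\cdots p_r}=\delta^i_j$. For $\Delta=\det G$ this is the inverse tensor of \cite{Ta1}.

Let $\mathcal Y$ be the closure in $W\times W^*$ of the graph $\{(G,G^{-1}):\Delta(G)\ne0\}$. The graph is the part of $\mathcal Y$ where $\Delta\neq0$. Suppose that $\Delta$ vanishes at a point of $\mathcal Y$. Take a holomorphic arc $(G(t),H(t))$ in $\mathcal Y$ which passes through that point at $t=0$ and lies in the graph for $t\ne0$. Then
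\begin{equation}
\frac d{dt}\log\Delta(G(t))=\frac mn\,H^{i_1\cdots i_r}(t)\,\dot G_{i_1\cdots i_r}(t)\,.
\end{equation}
The left side has a pole at $t=0$ and the right side does not, which is impossible. (This is the idea behind \L ojasiewicz's gradient inequality.) Thus $\Delta$ has no zero on $\mathcal Y$, and by the Nullstellensatz $1/\Delta$ is a polynomial in $G$ and $G^{-1}$. The restriction map $\mathbb C[W\times W^*]\to\mathcal O$ is therefore an equivariant surjection. From (I1) and (I4) we obtain:

\begin{lemma}\label{contr}
Every $GL$--equivariant tensor--valued function of $G$ with components in $\mathcal O$ is a linear combination of contractions of $G$, $G^{-1}$ and Kronecker deltas.
\end{lemma}

Next we invert $L_G$. Let $\pi_I$ select $\dim E$ rows of this matrix, and put $L_I=\pi_IL_G$. By Lemma \ref{inj}, $\Delta$ vanishes at every common zero of the minors $\det L_I$. Hence $\Delta^k=\sum_Ic_I\det L_I$ for some $k$ and some polynomials $c_I$. The matrix
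\begin{equation}
P'=\Delta^{-k}\sum_Ic_I\,\operatorname{adj}(L_I)\,\pi_I
\end{equation}
satisfies $P'L_G=1$. The left inverses with denominator $\Delta^k$ form a $GL$--stable affine subspace of a rational representation. By (I1), one of them, $P(G)$, is equivariant. Taking the real part, we may assume that it is real. We define
\begin{equation}
\Gamma=P(G)\,\partial G\,,\qquad P(G)\,L_G=1\,.
\label{Gamma}
\end{equation}
Equivariance gives the correct behaviour under linear changes of coordinates, and (\ref{rule}) gives it under changes with unit Jacobian matrix at the point. Every change is a composition of these. Together with Lemma \ref{contr}, this proves:

\begin{theorem}\label{conn}
For every algebraic invariant $\Delta$ there is a natural symmetric connection, defined wherever $\Delta(G)\neq0$, which is linear in $\partial G$ and is a linear combination of contractions of $G$, $G^{-1}$ and $\partial G$.
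\end{theorem}

This connection has the Levi--Civita property. If a symmetric connection $\Gamma'$ makes $G$ parallel, then $\partial G=L_G\Gamma'$, and so $\Gamma=\Gamma'$.

The construction is effective. The minors have degree $\dim E\ge6$, so Koll\'ar's bound \cite{Kol} allows $k\le(\dim E)^{T(n,r)}$. Then $\Delta^kP$ is a polynomial of degree $mk-1$, whose coefficients solve a finite linear system.

A single choice serves for all real semistable forms. Let $I_j$ be real homogeneous generators of the invariants, of degrees $m_j>0$, and let $M$ be a common multiple of the $m_j$. Then $\Delta=\sum_jI_j^{2M/m_j}$ vanishes at no real semistable form.

For the converse, let $P(G)$ be any rational equivariant left inverse of $L_G$ which is defined at $G_0$. Let $D$ be the least common denominator of its entries. By equivariance, every element of $GL$ multiplies $D$ by a constant. Therefore $D$ is homogeneous and $SL$--invariant. It is not constant, since $P(G)L_G=1$ cannot hold at $G=0$. As $D(G_0)\ne0$, we conclude:

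\begin{lemma}\label{pole}
If $L_G$ has a rational equivariant left inverse defined at $G_0$, then $G_0$ is semistable.
\end{lemma}

Any natural connection regular at $G_0$, of any order, provides such an inverse. Replace it by its symmetric part, and let $P(G)$ be its derivative with respect to the variables $\partial G$, evaluated at the constant field $G$. Apply the change $x=z+\frac\tau2X(z,z)$ to this constant field. To first order in $\tau$, only the first derivatives change at the origin, by $\tau L_GX$, while the connection changes by $\tau X$. Hence $P(G)L_GX=X$, and $G_0$ is semistable.

\section{Construction of the Curvature}

Write the field as $G(x,y)$. The linearised curvature is
\begin{equation}
S(G)_{a_1b_1\cdots a_rb_r}=\frac1{r!}\,\Omega_{a_1b_1}\cdots\Omega_{a_rb_r}\,G(x,y)\,,\qquad
\Omega_{ab}=\frac{\partial^2}{\partial x^a\partial y^b}-\frac{\partial^2}{\partial x^b\partial y^a}\,.
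\label{S}
\end{equation}
For $r=4$ this is the sixteen--term expression in \cite{Ta1}. Each $\Omega_{ab}$ commutes with $y\cdot\partial_x$ and lowers the degree in $y$. Hence
\begin{equation}
S\big((y\cdot\partial_x)\,\varepsilon\big)=0\qquad\hbox{if $\varepsilon(x,y)$ has degree $r-1$ in $y$}\,.
\label{gauge}
\end{equation}
By a {\it curvature} we mean a natural tensor $R=S(G)+F$, where $F$ depends only on $G,\partial G,\ldots,\partial^{r-1}G$.

We use the classical method of normal tensors \cite{Tho}. Let $\phi(z)$ be the exponential map of (\ref{Gamma}) at the origin. The geodesic equation gives its Taylor terms $\phi_1=z$ and $\phi_k=-\Gamma_{(k)}(z,\ldots,z)/k!$, where $\Gamma_{(2)}=\Gamma$ and
\begin{equation}
\Gamma^i_{a_1\cdots a_{k+1}}=\partial_{(a_1}\Gamma^i_{a_2\cdots a_{k+1})}-k\,\Gamma^p_{(a_1a_2}\Gamma^i_{a_3\cdots a_{k+1})p}\,.
\end{equation}
Thus $\phi_k$ is a polynomial in the derivatives of $G$, with coefficients in $\mathcal O$, and each of its monomials contains $k-1$ differentiations in all. Define $N_d(z,y)$, homogeneous of degree $d$ in $z$, by the Taylor expansion
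\begin{equation}
G\big(\phi(z),D\phi(z)\,y\big)=G(0,y)+\sum_{d\ge1}N_d(z,y)\,.
\label{N}
\end{equation}
Normal coordinates are unique up to linear changes, so each $N_d$ is a natural tensor. Its monomials contain $d$ differentiations.

Let $G_j$ be the Taylor term of $G(x,y)$ of degree $j$ in $x$. Expanding (\ref{N}), we find
\begin{equation}
N_r=G_r(z,y)+(y\cdot\partial_z)\big[r\,G_0(\phi_{r+1}(z),y,\ldots,y)\big]+\cdots\,.
\end{equation}
Each omitted term contains at least two factors taken from the $G_j$, $j\ge1$, and the $\phi_k$, $k\ge2$. It therefore involves derivatives of order at most $r-1$. The second term is annihilated by $S$, by (\ref{gauge}). We set $R=S(N_r)$, with $S$ acting in the variables $(z,y)$. The coefficients of $R$, as a polynomial in the derivatives, are equivariant, so Lemma \ref{contr} applies to them.

\begin{theorem}\label{curv}
For every algebraic invariant $\Delta$, the tensor $R=S(N_r)$ is a curvature, defined wherever $\Delta(G)\ne0$. It has the index symmetries of $S$, and
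\begin{equation}
R=S(G)+\sum_{p\ge2}\ \sum_{\substack{k_1+\cdots+k_p=r\\ k_i\ge1}}c_{k_1\cdots k_p}(G,G^{-1})\;\partial^{k_1}G\cdots\partial^{k_p}G\,,
\label{R}
\end{equation}
where the coefficients are linear combinations of contractions of $G$, $G^{-1}$ and Kronecker deltas.
\end{theorem}

We next show that any curvature determines a connection. For $X\in E$ put $\xi=\frac12X(x,x)$. For a field $H(x,y)$ homogeneous of degree $r-1$ in $x$, put
\begin{equation}
B(X)(H)=S(\mathcal L_\xi H)\,,
\end{equation}
where $\mathcal L_\xi$ is the Lie derivative. The map $X\mapsto B(X)$ is linear and equivariant. The space $E$ is the sum of two inequivalent irreducible representations, its traceless part and its trace part. To prove that $B$ is injective it suffices to test one element of each.

Write $s=x^1$, $t=x^2$. For the field $\sum_kg_k\,ds^k\,dt^{r-k}$ one has
\[
S_{12\cdots12}=\sum_k(-1)^k\,\partial_s^{r-k}\partial_t^k\,g_k\,.
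\]
For the traceless part take $\xi=t^2\partial_s$ and $H=s^{r-1}ds^2dt^{r-2}$. Then
\[
\mathcal L_\xi H=(r-1)\,t^2s^{r-2}\,ds^2dt^{r-2}+4\,t\,s^{r-1}\,ds\,dt^{r-1}\,,\qquad S_{12\cdots12}=-2\,(r-1)!\,.
\]
For the trace part take $\xi=t\,x^i\partial_i$ and $H=s^{r-1}ds\,dt^{r-1}$. Then
\[
\mathcal L_\xi H=s^r\,dt^r+(3r-2)\,t\,s^{r-1}\,ds\,dt^{r-1}\,,\qquad S_{12\cdots12}=-2\,(r-1)\,(r-1)!\,.
\]
Both values are non--zero. So $B$ is injective, and it has a constant equivariant left inverse $b$.

Let $R=S+F$ be a curvature regular at $G_0$. Let $F_2(G)$ be the second derivative of $F$, once with respect to the variables $\partial G$ and once with respect to $\partial^{r-1}G$, at the constant field $G$. Apply the change $x=z+\tau\xi(z)$ to the field $G+\sigma H$, with $G$ constant. The value of $R$ at the origin does not change. To first order in $\tau$ the field changes by $\mathcal L_\xi G+\sigma\mathcal L_\xi H$. Here the first term is linear in $x$, with derivative $L_GX$, and the second has degree $r$. Differentiating in $\tau$ and $\sigma$ at zero gives
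\begin{equation}
B(X)(H)+F_2(G)(L_GX,H)=0\,.
\end{equation}
Consequently
\begin{equation}
P(G)\,Z=-\,b\big(F_2(G)(Z,\cdot\,)\big)\,,\qquad Z\in V^*\otimes W\,,
\label{PfromR}
\end{equation}
is a rational equivariant left inverse of $L_G$, defined at $G_0$. Lemma \ref{pole} applies. With Theorems \ref{conn} and \ref{curv} and the last paragraph of section 3, this gives our main result.

\begin{theorem}\label{main}
For $n\ge2$, $r\ge2$ and a real form $G_0\in S^rV^*$, the following are equivalent:
\begin{itemize}
\item[(a)] $G_0$ is semistable;
\item[(b)] there is a natural connection regular at $G_0$;
\item[(c)] there is a curvature regular at $G_0$.
\end{itemize}
\end{theorem}

Theorem \ref{main} includes forms from which no metric can be built. For example, in dimension four $y^1y^2y^3y^4$ is semistable \cite{BI}. Its stabiliser contains all diagonal matrices of determinant one, and these preserve no metric.

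It remains to find all the invariants. A natural tensor may be evaluated in normal coordinates, where the Taylor terms of the field are the $N_d$. Those coordinates are characterised by $\Gamma(z)(z,z)=0$. The part of degree $d+1$ of this condition reads
\begin{equation}
\big[P(G)\,\partial N_d(z)\big](z,z)=\hbox{a polynomial in }G,G^{-1},N_1,\ldots,N_{d-1}\,.
\label{constraint}
\end{equation}
For $\xi$ homogeneous of degree $d+1$, the left side sends $D\xi\cdot G$ to $d(d+1)\,\xi$. Thus (\ref{constraint}) consists of exactly $n\,T(n,d+1)$ independent linear equations for $N_d$. There are no further restrictions. Indeed, a polynomial field whose Taylor terms satisfy (\ref{constraint}) for $d\le k$ has $\phi(z)=z+O(|z|^{k+2})$, so those terms are its $N_1,\ldots,N_k$.

The $N_d$ also have a covariant form. Put $Q=\nabla G$, let $K(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ be the curvature of $\Gamma$, and put $K_jy=(\nabla_z^jK)(z,y)z$. In a parallel frame along the geodesic $\phi(tz)$, the vector $D\phi(z)y$ is the value at $t=1$ of the solution of the Jacobi equation
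\[
Y''=\Big(\sum_j\frac{t^j}{j!}\,K_j\Big)Y\,,\qquad Y(0)=0\,,\quad Y'(0)=y\,.
\]
Writing $Y(1)=Jy$, we obtain, as Taylor series in $z$,
\begin{align}
J&=1+\tfrac16K_0+\tfrac1{12}K_1+\tfrac1{40}K_2+\tfrac1{120}K_0^2+\cdots\,,\label{J}\\
G(\phi(z),D\phi(z)y)&=\sum_{k\ge0}\frac1{k!}\,(\nabla_z^kG)(Jy,\ldots,Jy)\,.\label{cov}
\end{align}
Hence each $N_d$ is a combination of contractions of $G$, the $\nabla^jQ$ and the $\nabla^jK$.

Finally, if $G$ has constant components in some coordinates, then $\Gamma=0$ there, and $Q=K=0$. Conversely, $K=0$ gives local coordinates with $\Gamma=0$, and in them $Q=0$ says that $G$ is constant. If $Q=0$, the Ricci identity gives $K(u,v)\in\h_G$. We collect these facts, using Lemma \ref{contr} for part (b).

\begin{theorem}\label{complete}
For fields with $\Delta(G)\ne0$ the following hold.
\begin{itemize}
\item[(a)] Two $k$--jets are related by a change of coordinates if and only if their tensors $G,N_1,\ldots,N_k$ are related by a linear one. Given the preceding tensors, $N_d$ ranges over an affine space of dimension $C(d,n,r)$.
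\item[(b)] Every natural tensor which is polynomial in the derivatives, with coefficients in $\mathcal O$, is a linear combination of contractions of $G$, $G^{-1}$, the $\nabla^jQ$, the $\nabla^jK$ and Kronecker deltas.
\item[(c)] The field has locally constant components in suitable coordinates if and only if $Q=0$ and $K=0$. Where $\h_G=0$, the first condition implies the second.
\end{itemize}
\end{theorem}

Part (b) extends the description of the natural tensors of a metric \cite{ABP,Eps}. By (c), the integrability conditions have order at most two, whatever the rank. For $r\ge3$ they are already stronger than $R=0$ at the linearised level: $S$ annihilates every perturbation linear in $x$, whereas the linearisation of $Q$ does not, since $C(1,n,r)>0$.

\section{Fourth--Rank Tensors}

We first examine (\ref{ansatz}). The argument works for every even $r\ge4$, with $\Delta=\det G$. Suppose that in a curvature of the form (\ref{R}) the coefficient of $\partial G\,\partial^{r-1}G$ is a linear function of $G^{-1}$ alone. By (\ref{PfromR}) there is then a constant bilinear map $\Pi$ with $\Pi(G^{-1},L_GX)=X$ for all $X$ and all $G$ with $\det G\neq0$. A connection of the form $G^{-1}\partial G$ would give such a map directly. By (I1) we may take $\Pi$ equivariant. By (I4) it is then
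\begin{equation}
\Pi^c_{ab}=\alpha\,G^{cp_2\cdots p_r}Z_{(a|b)p_2\cdots p_r}+\beta\,G^{cp_2\cdots p_r}Z_{p_2|abp_3\cdots p_r}+\delta^c_a\omega_b+\delta^c_b\omega_a\,,
\label{Pi}
\end{equation}
where $\alpha,\beta$ are constants and $\omega$ is a covector bilinear in $G^{-1}$ and $Z$.

Take $G(y)=\sum_i(y^i)^r$, for which $\det G=1$. Its inverse is fixed when the coordinates are multiplied by $r$th roots of unity, so it is diagonal, and its diagonal entries equal $1$. With $Z=L_GX$, and no sum over $c$, the coefficients of $\alpha$ and $\beta$ in (\ref{Pi}) are, respectively,
\begin{align}
&X^c_{ab}+\tfrac{r-1}2\,\big(\delta_{ac}X^c_{cb}+\delta_{bc}X^c_{ca}\big)\,,\label{alpha}\\
&\delta_{ac}X^c_{cb}+\delta_{bc}X^c_{ca}+(r-2)\,\delta_{ac}\delta_{bc}X^c_{cc}\,.
\end{align}
We impose $\Pi=X$ for three choices of $X$, listing only their non--zero components.
\begin{itemize}
\item For $X^1_{22}=1$, the component $\Pi^1_{22}$ gives $\alpha=1$.
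\item For $X^1_{12}=X^1_{21}=1$, the component $\Pi^2_{22}$ gives $\omega_2=0$. Then $\Pi^1_{12}$ gives $\frac{r+1}2\alpha+\beta=1$.
\item For $X^1_{11}=1$, the component $\Pi^2_{12}$ gives $\omega_1=0$. Then $\Pi^1_{11}$ gives $r(\alpha+\beta)=1$.
\end{itemize}
These equations imply $(r-1)(r-2)=0$, which is false.

\begin{theorem}\label{nogo}
Let $r\ge4$ be even, $n\ge2$, and let $G^{-1}$ be the inverse defined by Cayley's determinant. No natural connection is bilinear in $G^{-1}$ and $\partial G$ with constant coefficients. No curvature of the form (\ref{R}) has a coefficient of $\partial G\,\partial^{r-1}G$ which is linear in $G^{-1}$ alone. In particular, no choice of contractions turns (\ref{ansatz}), with leading term $S$, into a tensor.
\end{theorem}

The necessary correction is the one in (\ref{R}): the terms of (\ref{ansatz}) must be allowed additional pairs of factors $G$ and $G^{-1}$. From (\ref{J}) and (\ref{cov}), the corrected fourth--rank curvature in any dimension is $R=S(N_4)$, with
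\begin{align}
N_4={}&\tfrac1{24}(\nabla_z^4G)(y,y,y,y)+\tfrac13(\nabla_z^2G)(K_0y,y,y,y)+\tfrac13(\nabla_zG)(K_1y,y,y,y)\nonumber\\
&+\tfrac1{10}\,G(K_2y,y,y,y)+\tfrac1{30}\,G(K_0^2y,y,y,y)+\tfrac16\,G(K_0y,K_0y,y,y)\,.
\label{N4}
\end{align}
The scalar density $|\det G|^{1/4}\,G^{a_1\cdots a_4}G^{b_1\cdots b_4}R_{a_1b_1\cdots a_4b_4}$ is then available as a Lagrangian wherever $\det G\ne0$.

In two dimensions the connection has a short closed form on this whole domain. Here
\[
\det G=G_{1111}G_{2222}-4\,G_{1112}G_{1222}+3\,G_{1122}^2\,.
\]
For $X\in E$ define
\begin{equation}
\Phi(X)^{bcd}=3\,X^{(b}_{pq}\,G^{cd)pq}\,,\qquad\Psi(X)^b_{pq}=G_{pqcd}\,\Phi(X)^{bcd}\,.
\end{equation}
We claim that, for traceless $X$, the traceless part of $\Psi(X)$ is $X$.

It suffices to check this for $G_{1111}=G_{2222}=1$, $G_{1122}=\lambda$, $G_{1112}=G_{1222}=0$, since the complex orbits of these forms are dense. Then $I=\det G=1+3\lambda^2$, and $G^{-1}$ has the components of $G/I$. By the symmetry $1\leftrightarrow2$ it also suffices to take $X^1_{11}=-X^2_{12}=\mu$ and $X^1_{22}=\nu$, with the other independent components zero. We find
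\[
\Phi^{111}=\frac{3(\mu+\lambda\nu)}I\,,\qquad\Phi^{122}=\frac{\nu-3\lambda\mu}I\,,
\]
\[
\Psi^1_{11}=\frac{3\mu+4\lambda\nu-3\lambda^2\mu}I\,,\qquad\Psi^2_{12}=\frac{2\lambda(\nu-3\lambda\mu)}I\,,\qquad\Psi^1_{22}=\nu\,.
\]
The traceless part has $(1,11)$ component $\Psi^1_{11}-\frac23(\Psi^1_{11}+\Psi^2_{12})=\mu$ and $(1,22)$ component $\nu$. This proves the claim.

Now put
\begin{equation}
\theta_a=\tfrac14\,\partial_a\log|\det G|\,,\qquad U^b_{pq}=G_{pqcd}\,\big(\partial_aG^{abcd}+3\,\theta_a\,G^{abcd}\big)\,,\qquad u_p=U^b_{bp}\,,
\end{equation}
and
\begin{equation}
\Gamma^b_{pq}=-\,U^b_{pq}+\tfrac13\,\delta^b_p\,(u_q+\theta_q)+\tfrac13\,\delta^b_q\,(u_p+\theta_p)\,.
\label{binary}
\end{equation}
This expression is equivariant and linear in $\partial G$, with coefficients in $\mathcal O$. Suppose that $\partial G=L_GX$ at a point, and let $X_0$ be the traceless part of $X$. Then $\theta_a=X^p_{pa}$, and $G^{-1}$ is parallel at that point for the connection $X$. The vanishing of its divergence gives $\partial_aG^{abcd}+3\theta_aG^{abcd}=-\Phi(X_0)^{bcd}$. By the claim, (\ref{binary}) returns $X$. Thus (\ref{binary}) is a connection of the form (\ref{Gamma}). Together with (\ref{N4}), it gives the full curvature in closed form for $n=2$, $r=4$.

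For any $n$ there is a closed form on a dense open set. Let $\gamma(Z)$ be the coefficient of $\alpha$ in (\ref{Pi}), and put $M_G=\gamma\circ L_G$. By (\ref{alpha}), $M_G$ has the eigenvalues $1$, $(r+1)/2$ and $r$ at the diagonal form. Hence $M_G^{-1}\gamma(\partial G)$ is a natural connection. Unlike the connection of Theorem \ref{conn}, it may have additional poles, at the zeros of $\det M_G$.

\section{Tensors of Arbitrary Symmetry}

Let $W$ now be any non--zero $GL(n,\mathbb R)$--stable space of covariant tensors of rank $r\ge1$, with $n\ge2$. This includes differential forms and tensors of mixed symmetry. Formulae (\ref{action})--(\ref{weight}) and (\ref{L})--(\ref{rule}) remain valid. In Lemmas \ref{inj}--\ref{pole} and Theorem \ref{conn}, complete symmetry was used only to exclude matrices of rank one. Let $\mathcal C$ be the closure of the $SL$--orbit of a real tensor $G_0\in W$.

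Suppose that a natural connection is regular at $G_0$. As in section 3, $L_G$ has a rational left inverse whose denominator $D$ is $SL$--invariant and non--zero at $G_0$. Then $D$ is non--zero on $\mathcal C$, so $L_G$ is injective there. If $v\otimes\alpha$ annihilated some $G\in\mathcal C$, the array $X^i_{ab}=v^i\alpha_a\alpha_b$ would lie in $\ker L_G$. Hence no matrix of rank one annihilates an element of $\mathcal C$.

Conversely, assume this last property. Then $0\notin\mathcal C$, so all tensors in $\mathcal C$ are semistable. By (I3) and Lemma \ref{lie}, the closed orbit in $\mathcal C$ does not meet the set $\mathcal Z$ where $L_G$ fails to be injective. Thus $\mathcal C\cap\mathcal Z$ is empty, for otherwise it would contain that orbit. By (I2), some $SL$--invariant polynomial vanishes on $\mathcal Z$ but not at $G_0$. Since $\mathcal Z$ is a cone defined over $\mathbb R$ and contains $0$, we may take this polynomial real and homogeneous of positive degree. With it as $\Delta$, the construction of (\ref{Gamma}) applies unchanged.

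\begin{theorem}
A covariant tensor field of any symmetry type has a natural connection regular at $G_0$ if and only if no tensor in the closure of the $SL(n,\mathbb C)$--orbit of $G_0$ is annihilated by a matrix of rank one. When it exists, the connection can be chosen symmetric, linear in $\partial G$, and polynomial in $G$ and the inverse tensor of a suitable algebraic invariant.
\end{theorem}

\section{Conclusions}

For completely symmetric tensors, semistability is the exact condition for a rational connection and a rational non--linear curvature to exist. Both can be written with $G$, its inverse and its derivatives, and the connection yields all the differential invariants. The necessity of the condition is asserted only for rational expressions. The connection is not claimed to be unique, and in general dimension its polynomial form is given by a finite linear system rather than by a closed formula. The curvature is covariant under changes of coordinates; we make no claim of non--linear higher--spin gauge invariance.

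\end{document}
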